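\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\St}{\mathsf{S}_t}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Suppression of Branching for Branching Brownian Motion among Poissonian Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching Brownian motion in $\R^d$, conditioned to avoid a Poissonian field of hard traps up to time $t$. \"Oz and Engl\"ander proved that, with probability tending to one, it consists of a single particle up to time $(\eta^*-\varepsilon)t$. Here $\eta^*=1$ for a uniform field in $d\ge2$, and $\eta^*$ solves a variational problem for a radially decaying field of high intensity. We give a short, elementary proof of both theorems. They follow from one inequality, valid for every trap intensity, which expresses that after the first branching it costs at least twice as much per unit time to keep the population small. The argument also covers offspring laws that allow extinction, where it shows that the number of doomed particles is tight.
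\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Poissonian traps \sep Hard obstacles \sep Optimal survival strategy \sep First branching time
\MSC[2010] 60J80 \sep 60K37 \sep 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

The annealed probability that a branching Brownian motion (BBM) avoids a Poissonian trap field for a long time was determined, on the exponential scale, in \cite{E2000,EH2003,O2016,OCE2017}. One may then ask what the process looks like on this rare event. \"Oz and Engl\"ander \cite{OE2019} showed that it does not branch at all during an initial period whose length is proportional to the time horizon. The purpose of this paper is to give a simpler proof of their result.

The model has two independent ingredients.

\medskip
{\bf 1. Branching Brownian motion:} The process $Z=(Z(t))_{t\ge0}$ starts from one particle at the origin of $\R^d$. Particles move as independent standard Brownian motions, and each is replaced at rate $\beta>0$ by $k$ children with probability $p_k$. Let $f$ be the generating function of $(p_k)$. We assume that $\mu:=f'(1)\in(1,\infty)$ and, as usual, that $p_1=0$. We write $|Z(t)|$ for the number of particles at time $t$, $R(t)$ for the set of points visited by time $t$, $\mathcal E$ for the event of extinction, and $P,E$ for the law and expectation. Put
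\[
m:=\mu-1,\qquad \gamma:=\sqrt{2\beta m},\qquad q:=P(\mathcal E),\qquad \alpha:=1-f'(q).
\]
Then $E|Z(t)|=e^{\beta mt}$. If $p_0=0$, then $q=0$ and $\alpha=1$.

\medskip
{\bf 2. Trap field:} Let $\Pi$ be a Poisson random measure on $\R^d$ with boundedly finite mean measure $\nu$. The trap field $K$ is the union of the closed balls of radius $r>0$ centered at the points of $\Pi$. The joint (annealed) law of $\Pi$ and $Z$ is denoted by $\PP$. We write $B(y,\rho)$ for an open ball, empty if $\rho\le0$, and $\ee$ for the first coordinate vector.

\begin{definition}[Survival]\rm
The event of survival up to time $t$ is $\St:=\{R(t)\cap K=\emptyset\}\cap\mathcal E^c$. A family of events $(A_t)$ is an \emph{optimal survival strategy} if $\PP(A_t\mid\St)\to1$ as $t\to\infty$.
\end{definition}

The field is called \emph{uniform} if $d\nu/dx=v>0$ is constant. It is called \emph{radially decaying} if $d\nu/dx$ is continuous and
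\begin{equation}\label{decay}
\frac{d\nu}{dx}\sim\frac{l}{|x|^{d-1}}\quad\text{as }|x|\to\infty,\qquad l>0.
\end{equation}
The following two results provide the context.

\begin{thma}[Uniform field; $d\ge2$, \cite{E2000,O2016}]
We have $\PP(\St)=e^{-It+o(t)}$ with $I=\beta\alpha$.
\end{thma}

\begin{thmb}[Radially decaying field; $d\ge1$, \cite{EH2003,OCE2017}]
Let $g_d(\rho,b):=\int_{B(b\ee,\rho)}|x|^{1-d}\,dx$ and
\begin{equation}\label{F}
F(\eta,c):=\beta\alpha\eta+\frac{c^2}{2\eta}+l\,g_d\big(\gamma(1-\eta),c\big),
\end{equation}
where for $\eta=0$ the middle term is $0$ if $c=0$ and $\infty$ otherwise. Then $\PP(\St)=e^{-It+o(t)}$, where $I$ is the minimum of $F$ over $[0,1]\times[0,\sqrt{2\beta}]$.
\end{thmb}

By \cite[Thm.~2]{OCE2017}, there is a constant $l_{cr}$ such that for $l>l_{cr}$ the minimum of $F$ is attained at a unique point $(\eta^*,c^*)$. It satisfies $\eta^*>0$, and it equals $(1,0)$ when $d=1$. This is the definition of the constant $\eta^*$ in Theorem~\ref{thm2} below. For the uniform field in $d\ge2$ we set $(\eta^*,c^*):=(1,0)$.

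For dyadic branching and $l>l_{cr}$, Engl\"ander and den Hollander \cite{EH2003} showed that survival forces a population of at most polynomial size at time $(\eta^*-\varepsilon)t$. The reduction to one particle in \cite{OE2019}, the only proof known to us, has three stages. First comes an exponential bound on the probability of avoiding a single trap, which rests on lower large deviations for the range of BBM (the bound was later sharpened in \cite{O2018}). Next, the population is bounded by a constant or a slowly growing function. Finally, a bootstrap compares the second and first moments of the quenched survival probability. This is done separately for the uniform field, for $d=1$, and for the decaying field in $d\ge2$.

We replace the three stages by one estimate. Stop the process at the time $\theta$ when it first has about $t^{d+2}$ particles. Survival then essentially requires a large ball without points of $\Pi$ around one of them. If the first branching occurs before time $at$, then two independent families must remain small during $[at,\theta]$. This adds the term $\beta(\eta-a)^+$ to \eqref{F}, and for $a<\eta^*$ the minimum strictly increases. No exponential bound on avoiding a trap is needed. Of Theorems A and B we need only the easy lower bounds, and we include their proof.

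Several ingredients are borrowed. Stopping at a population threshold goes back to \cite[Sect.~3.2]{EH2003} and is also used in \cite{OE2019}. The comparison with a Yule process and the use of spherical symmetry both appear in the proof of \cite[Lemma~1]{OE2019}. Embedding a Galton--Watson process to bound the speed from below is classical \cite{K1975,B1976}. Decomposition at the first branching time is also classical; for BBM with an unusually low maximum it is used in \cite{DS2017,CHM,BH}. What is new here is to apply that decomposition to the population size alone, inside the argument of \cite{EH2003}.

Section~\ref{results} states the results. Section~\ref{central} contains the central estimate, from which the main theorems are deduced in Section~\ref{proofs}. Section~\ref{extension} treats the case $p_0>0$. References to numbered statements of \cite{OE2019} follow its arXiv version.

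\section{Results}\label{results}

The next two statements are Theorems 1 and 2 of \cite{OE2019}, with a rate of convergence included.

\begin{theorem}[Uniform field; $d\ge2$]\label{thm1}
Let $p_0=0$, let the field be uniform, and let $d\ge2$. For every $0<\varepsilon<1$,
\[
\PP\big(|Z((1-\varepsilon)t)|=1\mid\St\big)\ge1-e^{-\beta\varepsilon t+o(t)}\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{theorem}[Radially decaying field; $d\ge1$]\label{thm2}
Let $p_0=0$, let the field be radially decaying with $l>l_{cr}$, and let $d\ge1$. For every $0<\varepsilon<\eta^*$ there is $k>0$ such that
\[
\PP\big(|Z((\eta^*-\varepsilon)t)|=1\mid\St\big)\ge1-e^{-kt}\qquad\text{for all large }t.
\]
\end{theorem}

\begin{remark}
In particular, having exactly one particle at time $(\eta^*-\varepsilon)t$ is an optimal survival strategy in both fields. No moment of the offspring law beyond the first is assumed.
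\end{remark}

In Sections~\ref{central} and~\ref{proofs} we take $p_0=0$, so every branching produces at least two children. If $\sigma$ denotes the first branching time, then $\{|Z(s)|>1\}=\{\sigma\le s\}$. Throughout, $W$ is a standard Brownian motion in $\R^d$.

\section{The cost of branching early}\label{central}

In this section $\nu$ is an arbitrary boundedly finite measure. We begin with two simple facts about the free BBM.

\begin{lemma}[Hitting a trap]\label{hit}
For every $0<w<\gamma$ there are $h,\kappa>0$ such that
\[
P\big(R(s)\cap\bar B(x,r)\ne\emptyset\big)\ge\kappa(1+|x|)^{-d}\qquad\text{whenever }|x|\le w(s-h).
\]
\end{lemma}

\begin{proof}
The mean number of particles at time $h$ with first coordinate at least $wh$ is
\[
e^{\beta mh}P(W(h)\cdot\ee\ge wh)=e^{(\gamma^2-w^2)h/2+o(h)}.
\]
Fix $h$ so that this exceeds $1$. Consider the particles at time $nh$ whose ancestral line has gained at least $wh$ in the first coordinate in each of the $n$ periods of length $h$. As $n$ varies they form a supercritical Galton--Watson process, which survives with some probability $p>0$. Take $n=\lfloor s/h\rfloor$, so that $wnh\ge|x|$. Since paths are continuous, $R(s)$ meets the sphere $\{y:|y|=|x|\}$ with probability at least $p$.

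This sphere is covered by at most $C(1+|x|)^d$ closed balls of radius $r$ centered on it, where $C=C(d,r)$. The law of $Z$ is invariant under orthogonal maps, so each of these balls is hit with the same probability as $\bar B(x,r)$. The claim follows with $\kappa=p/C$.
\end{proof}

\begin{lemma}[Staying small after branching]\label{small}
For all $s,u\ge0$ and integers $N\ge1$,
\[
P\big(\sigma\le u,\ |Z(s)|\le N\big)\le N^2e^{-\beta s-\beta(s-u)^+}.
\]
\end{lemma}

\begin{proof}
Keeping only two children at each branching gives a Yule process. Its size at time $s$ equals $j$ with probability $e^{-\beta s}(1-e^{-\beta s})^{j-1}\le e^{-\beta s}$. Hence $P(|Z(s)|\le N)\le Ne^{-\beta s}$, which settles the case $s\le u$. If $s>u$, apply this bound to the independent families of two children of the initial particle. The probability in question is then at most
\[
\int_0^u\beta e^{-\beta x}\big(Ne^{-\beta(s-x)}\big)^2dx\le N^2e^{-2\beta s+\beta u}.\qedhere
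\]
\end{proof}

\begin{proposition}[Survival with an early branching]\label{key}
Let $0<a\le1$ and $0<w<\gamma$, and let $h$ be as in Lemma~\ref{hit}. Define
\begin{equation}\label{J}
J_t:=\inf_{0<s\le t,\ y\in\R^d}\left\{\beta s+\beta(s-at)^++\frac{|y|^2}{2s}+\nu\big(B(y,w(t-s-h))\big)\right\}.
\end{equation}
Then $\PP(\sigma\le at,\ \St)\le e^{-J_t+O(\log t)}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $t\ge2$, and put
\[
N:=\lceil t^{d+2}\rceil,\qquad\theta:=t\wedge\inf\{s:|Z(s)|\ge N\},\qquad\psi(s):=\beta s+\beta(s-at)^+.
\]
Select the first $N\wedge|Z(\theta)|$ particles alive at time $\theta$, in the lexicographic order of the family tree. Around each of them draw the open ball of radius $w(t-\theta-h)$. Let $V$ be the event that at least one of these balls contains no point of $\Pi$.

On $V^c$ the radius is positive, so $\theta<t$ and $N$ particles have been selected. Given $\Pi$ and the history of $Z$ up to the stopping time $\theta$, they start independent BBMs. By Lemma~\ref{hit}, each of these hits $K$ by time $t$ with probability at least $\kappa(1+wt)^{-d}$. Thus, for some $\kappa'>0$,
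\begin{equation}\label{Vc}
\PP(\St\cap V^c)\le\big(1-\kappa(1+wt)^{-d}\big)^N\le e^{-\kappa't^2}.
\end{equation}

We turn to $V$. The times $\sigma$, $\theta$ and the selection depend only on the lifetimes and offspring numbers. Given these, the position of each selected particle is distributed as $\sqrt\theta\,\xi$, where $\xi$ is an independent standard Gaussian vector. By the union bound,
\[
\PP(\sigma\le at,\ V)\le N\,E\Big[\one_{\{\sigma\le at\}}\,e^{-\nu(B(\sqrt\theta\,\xi,\,w(t-\theta-h)))}\Big].
\]
By \eqref{J}, the $\nu$-measure in the exponent is at least $J_t-\psi(\theta)-|\xi|^2/2$. Being nonnegative, it is also at least $z$ times this quantity, where $z:=1-1/t$. Therefore
\begin{equation}\label{V}
\PP(\sigma\le at,\ V)\le Ne^{-zJ_t}\;E\big[\one_{\{\sigma\le at\}}e^{z\psi(\theta)}\big]\;E\big[e^{z|\xi|^2/2}\big].
\end{equation}
The last factor equals $(1-z)^{-d/2}=t^{d/2}$. For the middle one, note that $\theta>s$ implies $|Z(s)|\le N$, and that $\psi$ is an increasing bijection of $[0,\infty)$. So Lemma~\ref{small} gives $P(\sigma\le at,\ \psi(\theta)>x)\le N^2e^{-x}$ for all $x\ge0$. Integrating this tail bound shows that the middle factor is at most $N^2/(1-z)=N^2t$.

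Finally, the choice $(s,y)=(t,0)$ in \eqref{J} gives $J_t\le2\beta t$. Hence \eqref{V} is at most $N^3t^{1+d/2}e^{2\beta-J_t}$, and \eqref{Vc} is $o(e^{-J_t})$.
\end{proof}

\section{Proof of main theorems}\label{proofs}

It remains to compare $J_t$ with the cost of survival. For the radially decaying field we use two elementary observations.

First, $g_d$ is continuous, and on bounded intervals it is uniformly continuous in $\rho$, uniformly in $b$. Indeed, $|x|^{1-d}$ is the sum of an integrable function and a bounded one, so its integral over any set of small volume is small.

Second, for $\rho$ in any bounded interval,
\begin{equation}\label{scale}
\nu\big(B(ty,t\rho)\big)=t\,l\,g_d(\rho,|y|)+o(t)\qquad\text{uniformly in $\rho$ and $y\in\R^d$.}
\end{equation}
To see this, fix $\delta>0$. By \eqref{decay}, $|d\nu/dx-l|x|^{1-d}|$ is at most $\delta|x|^{1-d}$ plus an integrable function. Moreover, the integral of $|x|^{1-d}$ over $B(ty,t\rho)$ equals $t\,g_d(\rho,|y|)$, which is at most $t\,g_d(\rho,0)$.

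The next lemma is the lower bound in Theorems A and B. The strategy is that of \cite{EH2003,OCE2017}, and we give the details to keep the paper self-contained.

\begin{lemma}[Lower bound]\label{lower}
Under the hypotheses of Theorem~\ref{thm1} or Theorem~\ref{thm2}, $\PP(\St)\ge e^{-It+o(t)}$.
\end{lemma}

\begin{proof}
Write $(\eta,c)=(\eta^*,c^*)$, and fix $L>0$ and $w>\gamma$. The following three requirements together imply $\St$.

(i) \emph{The initial particle does not branch by time $\eta t$, and at each time $s\le\eta t$ it is within distance $L$ of $(cs/\eta)\ee$.} By the Cameron--Martin formula, this has probability at least
\[
e^{-\beta\eta t-c^2t/(2\eta)-cL/\eta}\,P\Big(\sup_{s\le t}|W(s)|\le L\Big).
\]
The last factor is $e^{-\chi_dt/L^2+o(t)}$, where $\chi_d$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball.

(ii) \emph{During the remaining time $u:=(1-\eta)t$, its progeny stays within distance $wu$ of its position at time $\eta t$.} This is automatic if $\eta=1$. Otherwise, given (i), it fails with probability at most
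\[
e^{\beta mu}P\Big(\sup_{s\le u}|W(s)|>wu\Big)=e^{(\gamma^2-w^2)u/2+o(u)}\to0.
\]

(iii) \emph{No point of $\Pi$ lies within distance $L+r$ of the segment $[0,ct\ee]$ or of the ball $\bar B(ct\ee,wu)$.} This event is independent of $Z$. If $(\eta,c)=(1,0)$, its probability is a positive constant. Otherwise the field is radially decaying and $d\ge2$. The neighborhood of the segment then has volume $O(t)$, and the density vanishes at infinity, so its $\nu$-measure is $o(t)$. By \eqref{scale}, the probability of (iii) is at least $\exp[-t\,l\,g_d(w(1-\eta),c)+o(t)]$.

Multiply the three probabilities, and let $L\to\infty$ and $w\downarrow\gamma$ in the resulting exponential rate.
\end{proof}

Proposition~\ref{key} and Lemma~\ref{lower} give, for any $0<a\le 1$ and $0<w<\gamma$,
\begin{equation}\label{ratio}
\PP\big(|Z(at)|>1\mid\St\big)\le e^{It-J_t+o(t)}.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm1}}

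Take $a=1-\varepsilon$ and $w=\gamma/2$, and fix $0<\delta<1$. If $s\le(1-\delta)t$, the last term in \eqref{J} is at least a positive constant times $t^d$ for large $t$. Since $d\ge2$, it eventually exceeds $2\beta t$. If $s>(1-\delta)t$, the first two terms sum to at least $\beta(2s-at)\ge\beta(1+\varepsilon-2\delta)t$. As $\delta$ is arbitrary, $J_t\ge\beta(1+\varepsilon)t+o(t)$. Now use \eqref{ratio} with $I=\beta$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm2}}

Take $a=\eta^*-\varepsilon$, and let
\[
G(\eta,c):=F(\eta,c)+\beta(\eta-a)^+\qquad\text{on }[0,1]\times[0,\infty).
\]
For $c>\sqrt{2\beta}$ we have $F(\eta,c)>\beta\ge F(1,0)\ge I$. Hence $F>I$ everywhere except at $(\eta^*,c^*)$, and there $G=I+\beta\varepsilon$. So $G>I$ everywhere. Since $G$ is lower semicontinuous and $G\ge c^2/2$, it attains its minimum. Thus $\min G=I+3k$ for some $k>0$.

In \eqref{J}, write $s=\eta t$ and $|y|=ct$. By \eqref{scale}, the expression in braces equals
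\[
t\left[\beta\eta+\beta(\eta-a)^++\frac{c^2}{2\eta}+l\,g_d\big(w(1-\eta-h/t)^+,c\big)\right]+o(t),
\]
uniformly in $(\eta,c)$. The radius here differs from $\gamma(1-\eta)$ by at most $\gamma-w+wh/t$. By the uniform continuity of $g_d$, we can fix $w$ so close to $\gamma$ that, for all large $t$, the square bracket is at least $G(\eta,c)-k$ for all $(\eta,c)$. Then $J_t\ge(I+2k)t+o(t)$, and \eqref{ratio} completes the proof. \qed

\begin{remark}
Since $\PP(\St)\le e^{-\beta t}+\PP(\sigma\le t,\ \St)$, the same estimates of $J_t$ with $a=1$ also give the upper bounds in Theorems A and B for $p_0=0$.
\end{remark}

\section{Extension to the case $p_0>0$}\label{extension}

Let now $p_0>0$. On $\mathcal E^c$ write $Z=Z^1+Z^2$, where the \emph{skeleton} $Z^1$ consists of the particles with an infinite line of descent and $Z^2$ consists of the remaining, \emph{doomed}, particles. The following result contains Theorems 3 and 4 of \cite{OE2019}, in which $u(t)$ is an iterated logarithm.

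\begin{theorem}[Both fields; $p_0>0$]\label{thm3}
Let $p_0>0$, and let the field be as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. For every $0<a<\eta^*$ and every function $u(t)\to\infty$,
\[
\lim_{t\to\infty}\PP\big(|Z^1(at)|=1,\ |Z^2(at)|\le u(t)\mid\St\big)=1.
\]
\end{theorem}

We use two known facts about $Z$ conditioned on $\mathcal E^c$. The first is that the radius of the smallest ball centered at $0$ containing $R(t)$, divided by $t$, tends to $\gamma$ in probability \cite[Thm.~3]{OCE2017}.

The second is the skeleton decomposition (\cite[Sect.~I.12]{AN1972}, \cite[Lemma~4]{OCE2017}). A skeleton particle is replaced by $n$ children, of which $j\ge1$ belong to the skeleton, at rate $\beta p_n\binom nj(1-q)^{j-1}q^{n-j}$. Each doomed child starts an independent BBM with rate $\beta$ and offspring generating function $f(qs)/q$. This BBM dies out, and its mean size at age $s$ is $e^{-\beta\alpha s}$.

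It follows that $Z^1$ is a BBM with rate $\beta\alpha$, with at least two children at each branching, and with mean size $e^{\beta mt}$. Let $\sigma$ now be its first branching time. Before $\sigma$, the events with $j=1$ occur at rate $\beta f'(q)$. We call the doomed children born at such an event, together with their descendants, a \emph{bush}. Recorded relative to their birthplaces, the bushes form a Poisson process independent of the skeleton.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $\St\subseteq\mathcal E^c$, we may work conditionally on $\mathcal E^c$. On $\St$ the skeleton avoids $K$. Proposition~\ref{key} and the estimates of $J_t$ in Section~\ref{proofs} apply to $Z^1$, with branching rate $\beta\alpha$ and the same $\gamma$. They give $\PP(\sigma\le at,\ \St)\le e^{-I't+o(t)}$ for some $I'>I$.

Lemma~\ref{lower} also remains true. In (i), use the skeleton particle, and require in addition that no bush born by time $\eta t$ ever moves farther than $L$ from its birthplace. This costs a factor of at least $e^{-\beta\delta_Lt}$, where $\delta_L$ is the probability that a given bush does move that far. Since bushes die out, $\delta_L\to0$ as $L\to\infty$. In (ii), use the first fact quoted above, and in (iii) replace $L$ by $2L$. We conclude that $\PP(\sigma\le at\mid\St)\to0$.

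Next, condition on $\{\sigma>at\}$, on $\Pi$, on the path of the skeleton up to time $at$, and on the entire progeny of the skeleton particle alive at time $at$. The bushes born in $[0,at]$ still form a Poisson process. The only further requirement for $\St$ is that this process has no point in the set of bushes that hit $K$ by time $t$. Conditioning a Poisson process to have no point in a set simply restricts its intensity to the complement, so it can only lower the expected value of $|Z^2(at)|$. Without this conditioning, the bushes receive initial particles at mean rate $\beta\sum_nn(n-1)p_nq^{n-1}=\beta qf''(q)$, which is finite because $q<1$. Hence
\[
\mathbf E\big[\,|Z^2(at)|\ \big|\ \sigma>at,\ \St\big]\le\int_0^{at}\beta qf''(q)e^{-\beta\alpha s}\,ds\le\frac{qf''(q)}{\alpha},
\]
where $\mathbf E$ is expectation under $\PP$. Markov's inequality finishes the proof.
\end{proof}

\end{document}
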